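# The g-tame incidence algebras of finite posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all finite posets whose incidence algebra has a dense g-vector fan. Børve, Grevstad and Rundsveen proved that for simply connected posets this happens exactly when the algebra is tame, and conjectured the same for all finite posets. We show that the conjecture has exactly 29 connected counterexamples. The correct general statement is that an incidence algebra is g-tame if and only if its bricks depend on at most one parameter. We also extend their theorem on concealed algebras to all quasitilted algebras.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of any characteristic, algebras and modules are finite-dimensional, and "tame" includes "representation-finite". The incidence algebra of a finite poset $P$ is written $kP$. Subposets carry the induced order and need not be convex. An algebra $A$ is *g-tame* if its g-vector fan is dense in $K_0(\operatorname{proj}A)_{\mathbb R}$.

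### Previous results

Tame algebras are g-tame (Plamondon–Yurikusa [PY]), and the converse holds for path algebras (Hille [Hi]). Quotients of g-tame algebras are g-tame [AY]. For incidence algebras, the strongest results I know are those of Børve, Grevstad and Rundsveen [BGR]:

* wild concealed algebras are not g-tame;
* if $P$ is **simply connected**, then $kP$ is g-tame if and only if it is tame.

They conjecture that the second statement holds for every finite poset, and give some restrictions on a possible counterexample. They leave undecided a wild seven-element poset taken from [Le2].

### New results

A *cycle poset* is a poset whose Hasse quiver is an oriented cycle graph with at least two sources. It has at least four elements, and there is at most one directed path between any two of them. Given a cycle poset $C$, an arrow $a\to c$ of its Hasse quiver and a poset $S$, let $C[S]$ be $C\sqcup S$, with the order generated by those of $C$ and $S$ and by $a<s<c$ for all $s\in S$.

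Write $(l_1,\dots,l_t)$ for a disjoint union of chains with $l_1,\dots,l_t$ elements. Let $\mathsf N$ be the poset on $\{1,2,3,4\}$ with relations $1<3$, $1<4$, $2<4$.

**Definition.** A poset is *exceptional* if it is isomorphic to $C[S]$, where $S$ and $n=|C|$ are as follows.

| $S$ | $n$ | number of posets |
|---|---|---|
| $(1,2)$ | $4,5,6$ | $1+5+16$ |
| $\mathsf N$ | $4,5$ | $1+5$ |
| $(1,3)$ | $4$ | $1$ |

To obtain the last column, note that $S$ consists of the elements of $C[S]$ that lie in an interval together with an element incomparable to them. So $S$, $a$ and $c$ are determined by the poset. Traverse $C$ starting along $a\to c$, and record whether each of the other $n-1$ arrows points forwards or backwards. The number of sources is the number of maximal runs of backward arrows. This leaves $2^{n-1}-1-\binom n2$ choices. Hence there are **29** exceptional posets, each with 7, 8 or 9 elements.

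A *brick* is a module with endomorphism ring $k$. Its orbit in the module variety $\operatorname{rep}(A,d)$ has dimension $\dim \mathrm{GL}(d)-1$. We say that *the bricks of $A$ depend on at most one parameter* if, for every $d$, the bricks in $\operatorname{rep}(A,d)$ form a set of dimension at most $\dim\mathrm{GL}(d)$.

**Theorem A.** *For a connected finite poset $P$, the following are equivalent.*

1. *$kP$ is g-tame.*
2. *$kP$ is tame, or $P$ is exceptional.*
3. *For every subposet $P'\subseteq P$, no quotient of $kP'$ is wild concealed.*
4. *The bricks of $kP$ depend on at most one parameter.*

*If $P$ is exceptional, then $kP$ is wild, and every vector whose coordinates are linearly independent over $\mathbb Q$ lies in the interior of a maximal cone of its g-vector fan.*

A product of algebras is g-tame exactly when its factors are, so this settles all finite posets. The conjecture of [BGR] is false, but it holds for every connected poset with at least ten elements. The smallest counterexample is the poset left undecided in [BGR]:
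$$a<x_1<x_2<c,\qquad a<y<c,\qquad a<d,\quad b<d,\quad b<c .$$

To use non-convex subposets we need an obstruction that passes from $eAe$ to $A$. This is not formal, because a dense set need not meet a subspace densely.

**Theorem B.** *Let $A$ be an algebra, $e\in A$ an idempotent, and $B$ a quotient of $eAe$. Suppose that some $B$-module $M$ of projective or injective dimension at most one satisfies $\dim\operatorname{Ext}^1_B(M,M)>\dim\operatorname{End}_B(M)$. Then $A$ is not g-tame. This applies whenever $B$ is wild concealed.*

**Corollary C.** *A quasitilted algebra, in particular a tilted algebra, is g-tame if and only if it is tame.*

Section 3 proves Theorem B and Corollary C. Section 4 shows that only exceptional posets can be counterexamples, and Section 5 shows that they are wild. Sections 6 and 7 prove that they are g-tame, by controlling the limit directions of the dimension vectors of stable modules.

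## 2. Conventions and quoted results

We write $\hom$, $\operatorname{end}$ and $\operatorname{ext}$ for the dimensions of $\operatorname{Hom}$, $\operatorname{End}$ and $\operatorname{Ext}^1$. A $kP$-module $M$ consists of spaces $M_x$ and compatible maps $M_{yx}\colon M_x\to M_y$ for $x\le y$. We identify $K_0(\operatorname{proj}kP)_{\mathbb R}$ with $\mathbb R^P$, so that $\theta(M)=\sum_x\theta_x\dim M_x$. The $\ell^1$-norm is $\|\cdot\|$, and $\mathbf 1$ denotes an all-ones vector.

The star with three arms having $p-1$, $q-1$, $r-1$ non-central vertices is $T_{p,q,r}$. It is wild exactly when $1/p+1/q+1/r<1$. A connected graph properly containing a Euclidean graph is wild.

A *wild concealed* algebra is one of the form $\operatorname{End}_{kQ}(T)^{\rm op}$, where $Q$ is a connected wild acyclic quiver and $T$ is a postprojective tilting module. This includes $kQ$ itself. On regular modules, $\operatorname{Hom}(T,-)$ is fully faithful, preserves $\operatorname{Ext}^1$, and takes values of projective dimension at most one [ASS, Ch. VI].

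A module $M$ is *$\theta$-semistable* if $\theta(M)=0$ and $\theta\le0$ on its submodules. The simple objects in the category of such modules are the *$\theta$-stable* modules, and they are bricks. Let $\mathrm{Wall}$ be the set of $\theta$ admitting a $\theta$-stable module.

We use the following theorems.

* **(F1)** [PY] Tame algebras are g-tame.
* **(F2)** [As, Theorem 3.17] The complement of the closure of $\mathrm{Wall}$ is the union of the interiors of the maximal cones of the g-vector fan.
* **(F3)** [Le2, Theorem 1.4] If $P$ has simply connected order complex and $kP$ is wild, then some convex subposet of $P$ has a wild concealed incidence algebra. This is the case of Leszczyński's theorem also used in [BGR].
* **(F4)** [CB, GP] Skewed-gentle algebras are tame.

We also need a standard parameter count. A connected wild path algebra $kQ$ is strictly wild [SS], so it has a brick $Y$ with $\operatorname{ext}(Y,Y)\ge2$. Let $V_Q$ be the open set of bricks in $\operatorname{rep}(kQ,\underline{\dim}\,Y)$. All its points have $\operatorname{ext}\geq 2$. They are therefore regular, and their orbits have codimension at least two.

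**Lemma 2.1.** *Let $\Phi\colon\operatorname{mod}kQ\to\operatorname{mod}A$ be a composite of Hom and tensor functors given by finite-dimensional bimodules. Suppose that $\Phi$ sends the modules in $V_Q$ to indecomposables, and non-isomorphic ones to non-isomorphic ones. Then $A$ is wild. If their images are bricks, then the bricks of $A$ depend on more than one parameter.*

*Proof.* The functor is computed by kernels and cokernels of matrices. So on a dense open set $V\subseteq V_Q$ it is given by a morphism $V\to\operatorname{rep}(A,d)$. The preimage of each orbit has codimension at least two. Hence finitely many one-parameter families cannot contain all the images up to isomorphism, and $A$ is not tame.

If the images are bricks, the fibres of $\mathrm{GL}(d)\times V\to\operatorname{rep}(A,d)$ have dimension at most $1+(\dim V-2)$. Its image then has dimension at least $\dim\mathrm{GL}(d)+1$. ∎

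## 3. An obstruction to g-tameness

We use the $E$-invariant of Derksen and Fei [DF]. That a negative Euler pairing forces a g-vector to be wild was observed in [HY]. Here we use quadratic growth of the invariant to exclude the vector from the closure of the fan.

For maps $f\colon R_1\to R_0$ and $g\colon R_1'\to R_0'$ of projective $A$-modules, put
$$E(f,g)=\operatorname{Hom}(R_1,R_0')\big/\big(g\operatorname{Hom}(R_1,R_1')+\operatorname{Hom}(R_0,R_0')f\big).$$
The two-term complex $f$ is presilting exactly when $E(f,f)=0$. The cones of the g-vector fan are spanned by the classes of the indecomposable summands of such complexes [AIR].

For $\theta=[R_0]-[R_1]$, let $\epsilon(\theta)$ be the minimum of $\dim E(f,f)$ over $f\in\operatorname{Hom}(R_1,R_0)$. The minimum is attained on a dense open set. It depends only on $\theta$, because a general map $R_1\oplus R\to R_0\oplus R$ is isomorphic to one of the form $f\oplus 1_R$.

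**Proof of Theorem B.** The duality $\operatorname{Hom}_A(-,A)[1]$ identifies the fans of $A$ and $A^{\rm op}$ up to sign. So we may assume that $M$ has a projective resolution $0\to Q_1\to Q_0\to M\to0$ over $B$.

The functor $\operatorname{add}Ae\to\operatorname{proj}B$ given by $R\mapsto B\otimes_{eAe}eR$ is full and dense. Lift $Q_i$ to $R_i$ and put $\theta=[R_0]-[R_1]$.

Let $f\colon R_1^m\to R_0^m$ be general. Its image $\bar f\colon Q_1^m\to Q_0^m$ is injective, so $M_m=\operatorname{coker}\bar f$ has dimension vector $m\,\underline{\dim}\,M$. By fullness, $E(f,f)$ surjects onto
$$E(\bar f,\bar f)=\operatorname{coker}\big(\operatorname{Hom}(Q_0^m,M_m)\to\operatorname{Hom}(Q_1^m,M_m)\big).$$
Therefore
$$\epsilon(m\theta)\ge m^2\big(\hom(Q_1,M)-\hom(Q_0,M)\big)=m^2\big(\operatorname{ext}(M,M)-\operatorname{end}M\big)\ge m^2. \tag{1}$$

For integral vectors $\eta,\zeta$, take the direct sum of general complexes of these classes, each with no common summand in its two terms. This gives
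$$\epsilon(\eta+\zeta)\le\epsilon(\eta)+(\dim A)\big(2\|\eta\|\|\zeta\|+\|\zeta\|^2\big). \tag{2}$$

Suppose that $A$ is g-tame. For every $\delta>0$ there is a rational point $\eta$ of the fan with $\|\theta-\eta\|<\delta$. For sufficiently divisible $m$ we have $\epsilon(m\eta)=0$. Apply (2) to $m\eta$ and $m(\theta-\eta)$, and compare with (1):
$$1\le(\dim A)\big(2(\|\theta\|+\delta)\delta+\delta^2\big).$$
This is false for small $\delta$.

Finally, if $B=\operatorname{End}_{kQ}(T)^{\rm op}$ is wild concealed, take $M=\operatorname{Hom}(T,Y)$ with $Y\in V_Q$. ∎

**Proof of Corollary C.** One direction is (F1). Let $A$ be wild and quasitilted. Then $\operatorname{gl.dim}A\le2$, and every indecomposable module has projective or injective dimension at most one [HRS]. Skowroński [Sk] proved that a quasitilted algebra is tame if and only if its Euler form $\chi$ is weakly non-negative. So $\chi(d)<0$ for some dimension vector $d$.

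Choose a module $M$ of dimension vector $d$ with $\operatorname{end}M$ minimal, and write $M=\bigoplus M_i$ with $M_i$ indecomposable. The middle term of a non-split extension has a smaller endomorphism ring than the direct sum of its ends [Ri, §2.3]. Hence $\operatorname{Ext}^1(M_i,M_j)=0$ for $i\ne j$, and
$$0>\chi(d)\ge\sum_i\big(\operatorname{end}M_i-\operatorname{ext}(M_i,M_i)\big).$$
So Theorem B applies to some $M_i$. ∎

## 4. Multiply connected posets

Call $P$ *obstructed* if condition (3) of Theorem A fails.

**Proposition 4.1.** *Let $P$ be connected, not simply connected and not obstructed. Then $kP$ is tame or $P$ is exceptional.*

*Proof.* **Step 1: $P$ is a crown with posets inserted in its edges.**

Choose a shortest closed walk $K$ in the comparability graph that is not null-homotopic in the order complex. It has length at least four. It has no repeated vertex and no chord, since either would split it into two shorter closed walks. So its vertices are alternately minimal and maximal in $K$, and $K$ is a cycle poset.

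Let $x\notin K$ be comparable with some element of $K$. Put $D=\{v\in K:v<x\}$ and $U=\{v\in K:v>x\}$.

Suppose that $U=\varnothing$. If $D$ consists of minimal elements of $K$, then $K\cup\{x\}$ has no three-element chain. Its incidence algebra is then the path algebra of a connected quiver properly containing a cycle, so $P$ is obstructed.

Otherwise $D$ contains a maximal element $c$ of $K$ and its two neighbours $a,b$. Replacing $c$ by $x$ gives a homotopic walk of the same length, which must also be chordless. Hence $D=\{a,b,c\}$, and $K\cup\{x\}$ is $K$ with a pendant arrow $c\to x$. This again gives a wild path algebra. So $U\ne\varnothing$, and dually $D\neq\varnothing$.

Every element of $D$ is adjacent in $K$ to every element of $U$, so $|D|,|U|\le2$. If both have two elements, then $K=D\cup U$ lies in a cone with apex $x$, which is impossible. If $D=\{a,b\}$ and $U=\{c\}$, then $K\cup\{x\}$ is a cycle poset with a pendant arrow $x\to c$, and $P$ is obstructed. The dual case is the same. So $D=\{a\}$ and $U=\{c\}$ for an arrow $a\to c$ of $K$.

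Any element comparable with such an $x$ is comparable with $a$ or $c$. By connectedness, every element of $P\setminus K$ is of this kind. If $x<x'$ belong to the arrows $a\to c$ and $a'\to c'$, then $a<x'$ and $x<c'$, so the two arrows coincide. Thus $P$ is obtained from $K$ by inserting a possibly empty poset in each arrow.

Every poset is the ordinal sum of the connected components of its incomparability graph. Applying this to the inserted posets, we get a cycle poset $Z$ and a surjection $\rho\colon P\to Z$ with these properties:

* if $\rho x\ne\rho y$, then $x<y$ if and only if $\rho x<\rho y$;
* each fibre has a connected incomparability graph;
* the fibres over sources and sinks are singletons.

**Step 2: if all fibres have at most two elements, then $kP$ is tame.**

At each vertex $z$ of $Z$ with a two-element fibre, add a loop $\varepsilon_z$. Impose $\varepsilon_z^2=\varepsilon_z$, and set the composite of the two arrows of $Z$ at $z$ equal to zero. The resulting algebra is skewed-gentle.

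Split each such vertex idempotent as $\varepsilon_z+(e_z-\varepsilon_z)$. This presents the algebra by the Hasse quiver of $P$, with the relations that any two distinct parallel paths of length two sum to zero. Now choose one element in each two-element fibre and change the sign of all arrows ending there. The relations become the commutativity relations of $kP$. So $kP$ is tame by (F4).

From now on, let $S$ be a fibre with $|S|\ge3$. Choosing one element from each other fibre gives a subposet $C[S]\subseteq P$, with $n=|C|\ge4$ and a distinguished arrow $a\to c$.

**Step 3: cutting the cycle.**

Let $\pi$ be an order-preserving map from a poset $R$ to a cycle poset, and fix an arrow of the latter. Consider the relations $x<y$ of $R$ for which the path from $\pi x$ to $\pi y$ uses this arrow. They span an ideal of $kR$, and the quotient is the incidence algebra of the poset given by the remaining relations. We call this *cutting* at the arrow.

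For example, let $S'\subseteq S$ and let $J$ be a down-set of $S'$. Map $C[S']\to C$ by sending $J$ to $a$ and $S'\setminus J$ to $c$, and cut at $a\to c$. The resulting poset $C(S',J)$ consists of a path with $n$ vertices joining $a$ to $c$, with $J$ placed above $a$ and $S'\setminus J$ placed below $c$. Its Hasse diagram cannot be a wild tree.

Taking $J=\varnothing$, we find that $S$ contains none of $(1,1,1)$, $(2,2)$, $(1,4)$. The first gives a tree properly containing $\widetilde D_4$. The others give $T_{3,3,n}$ and $T_{2,5,n}$. So the incomparability graph $\Gamma$ of $S$ is connected and has no triangle and no induced four-cycle. In particular, $S$ contains $(1,2)$.

**Step 4: all other fibres are singletons.**

Suppose another fibre contains incomparable elements $w,w'$. One of the two arcs of $Z$ joining these fibres has an interior vertex. Take the subposet consisting of a copy of $(1,2)$ in $S$, the elements $w,w'$, and one element over each interior vertex of that arc. Cut at an arrow of the other arc.

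The result is a path with arms of lengths $1,2$ at one end and arms of lengths $1,1$ at the other. This tree properly contains a graph of type $\widetilde D$, a contradiction. Hence $P=C[S]$.

**Step 5: $|S|\le4$.**

Otherwise, choose a five-element subset $S'$ inducing a connected subgraph of $\Gamma$. This subgraph is not a five-cycle: its complement would also be a five-cycle, whereas a triangle-free comparability graph is bipartite. So it is a tree. It is not a star, since $S'\not\cong(1,4)$. Hence it has a leaf $u$ adjacent to a vertex $v$ of degree two, and the other three vertices form a copy of $(1,2)$.

The element $u$ is comparable with these three. Two incomparable elements cannot lie on opposite sides of $u$, so $u$ is below all three or above all three. As $u$ and $v$ are incomparable, $\{u,v\}$ is accordingly a down-set or an up-set of $S'$. The corresponding cut $C(S',J)$ is a wild tree of the kind found in Step 4, a contradiction.

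**Step 6: the bounds on $n$.**

Now $\Gamma$ is a tree with three or four vertices, so $S$ is $(1,2)$, $(1,3)$ or $\mathsf N$. The cuts
$$C((1,2),\varnothing),\qquad C((1,3),\varnothing),\qquad C(\mathsf N,\{1\})$$
have Hasse diagrams $T_{2,3,n}$, $T_{2,4,n}$ and $T_{2,3,n+1}$. They force $n\le6$, $n\le4$ and $n\le5$, respectively. So $P$ is exceptional. ∎

## 5. Exceptional posets are wild

In Sections 5–7, $P=C[S]$ is exceptional and $n=|C|$. Let $C^\circ$ be the quiver of type $A_n$ obtained from the Hasse quiver of $C$ by deleting $a\to c$.

**Proposition 5.1.** *The algebra $kP$ is wild.*

*Proof.* Choose a copy $\{y,\ x_1<x_2\}$ of $(1,2)$ in $S$, and let $P_0=C\cup\{y,x_1,x_2\}$. Let $\Delta$ be $C^\circ$ with the four arms
$$a\to x_1'\to x_2',\qquad a\to y',\qquad x_1''\to x_2''\to c,\qquad y''\to c .$$
This is a wild tree. For a representation $Y$ of $\Delta$, define a $kP_0$-module $\Phi Y$ by keeping $Y$ on $C^\circ$ and putting $Y_{z'}\oplus Y_{z''}$ at $z\in\{y,x_1,x_2\}$, with the evident maps. Both composites from $a$ to $c$ are zero. The functor $\Phi$ is exact.

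Let $Y\in V_\Delta$. Since $n\le 6$, the quiver $\Delta\setminus\{a\}$ is a union of Dynkin quivers, so $Y_a\ne0$. The maps along the two primed arms are surjective. Indeed, otherwise the restriction to such an arm would have an interval summand vanishing at $a$, and this would split off from $Y$.

We can therefore recover $Y$ from $M=\Phi Y$ by
$$Y_{z'}=\operatorname{im}M_{za},\qquad Y_{z''}=\operatorname{coker}M_{za}.$$
These formulas define an additive, dimension-preserving functor on the modules with $M_{ca}=0$. So $\Phi Y$ is indecomposable and determines $Y$ up to isomorphism. Compose $\Phi$ with the fully faithful induction functor $\operatorname{mod}kP_0\to\operatorname{mod}kP$ and apply Lemma 2.1. ∎

## 6. Bricks over exceptional posets

As in the wild but brick-tame problems of Bodnarchuk and Drozd [BD], the absence of non-scalar endomorphisms removes the wild part of the problem.

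### The quadratic forms

The algebra $kS$ is the path algebra of a union of quivers of type $A$. Let $\langle-,-\rangle$ be its Euler form. For a vector $v$ defined on $C$, put
$$\Omega(v)=\sum_{s\to t\text{ in }C^\circ}(v_s-v_t)^2 .$$
For a down-set $J\subseteq S$ and $v\in\mathbb R^P$, let $v^-,v^+\in\mathbb R^S$ be the parts of $v$ supported on $J$ and on $S\setminus J$. Define
$$q_J(v)=\tfrac12\big(v_a^2+v_c^2+\Omega(v)\big)+\langle v^-,v^-\rangle-v_a\langle\mathbf 1,v^-\rangle+\langle v^+,v^+\rangle-v_c\langle v^+,\mathbf 1\rangle .$$

**Lemma 6.1.** *Each $q_J$ is positive semidefinite, with radical of dimension at most one.*

*Proof.* The form does not depend on the orientation of $C^\circ$. The poset $S$ has an anti-automorphism $\omega$. Applying $\omega$ and reversing the path identifies $q_J$ with $q_{\omega(S\setminus J)}$. When $J$ and $S\setminus J$ are disjoint unions of chains, $q_J$ is the Tits form of the tree $C(S,J)$.

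Let $S=(1,l)$. By symmetry, we may assume that $J$ consists of the first $j$ elements of the long chain. The tree is $T_{2,\,l+1-j,\,n+j}$. It is of type $A$ or $D$, or it is $T_{2,3,m}$ with $m\le6$, or it is $T_{2,4,4}$. All of these are Dynkin or Euclidean.

Let $S=\mathsf N$, so $n\le5$. Up to symmetry, $J$ is one of $\{1\}$, $\{1,2\}$, $\{1,3\}$, $\{2\}$, $\varnothing$. The first three give $T_{2,3,n+1}$, $\widetilde D_{n+3}$ and $A_{n+4}$. For the last two, put
$$\sigma=\langle v^+,\mathbf 1\rangle=v_3+v_4-v_1.$$
Expansion gives
$$2q_{\{2\}}(v)=v_2^2+(v_2-v_a)^2+\Omega(v)+(v_c-\sigma)^2+v_1^2+(v_3-v_4)^2,$$
which is positive definite. It also gives
$$\begin{aligned}2q_\varnothing(v)={}&\Big[v_a^2+\Omega(v)+(\sigma-v_c)^2-\tfrac16\sigma^2\Big]\\&+\tfrac16(v_1-3v_2-v_3+2v_4)^2+\tfrac12(v_1+v_3-v_4)^2+\tfrac12(v_1+v_2-v_3)^2 .\end{aligned}$$
The positive terms in the bracket are the squares of $n+1\le6$ numbers with sum $\sigma$. By Cauchy–Schwarz the bracket is non-negative, and if it vanishes then $v|_C$ is determined by $\sigma$. The last three squares vanish only if $v|_S$ is a multiple of $(1,2,3,4)$. ∎

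### The brick inequality

Put $\widehat S=\{a\}\cup S\cup\{c\}$. A $kP$-module is a representation of $C^\circ$ together with a $k\widehat S$-module having the same spaces at $a$ and $c$.

For a $kC$-module $L$, write $f_L=L_{ca}$. Let $C'$ be the Euclidean quiver obtained from $C$ by subdividing $a\to c$ into $a\to u\to c$. Let $L'$ be the representation of $C'$ extending $L$ with $L'_u=\operatorname{im}f_L$. The functor $L\mapsto L'$ is additive and fully faithful. The Tits form of $C'$ satisfies
$$2q_{C'}(\underline{\dim}\,L')=(\dim\ker f_L)^2+(\dim\operatorname{coker}f_L)^2+\Omega(\underline{\dim}\,L). \tag{3}$$

Now let $M$ be a $kP$-module with dimension vector $d$. Put $L=M|_C$ and $f=f_L$, and set
$$r=\operatorname{rank}f,\qquad \alpha=d_a-r,\qquad\gamma=d_c-r .$$
The constant $k\widehat S$-module $\Pi$ is both the projective at $a$ and the injective at $c$. A complement of $\ker f$ and a projection onto $\operatorname{im}f$ therefore give a splitting
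$$M|_{\widehat S}=\Pi^r\oplus X,\qquad X_{ca}=0,\quad\dim X_a=\alpha,\quad\dim X_c=\gamma .$$
In particular,
$$\operatorname{end}(M|_{\widehat S})=r^2+r(\alpha+\gamma)+\operatorname{end}X. \tag{4}$$
Define
$$\kappa(M)=\operatorname{end}X-\tfrac12(\alpha^2+\gamma^2)+\tfrac12\Omega(d).$$

**Lemma 6.2.** *Let $M$ be a brick with $L\ne0$. There is a down-set $J\subseteq S$ such that*
$$0\le q_J(d-r\mathbf 1)\le\kappa(M)\le1-\operatorname{ext}(L',L').$$
*If $f$ is bijective, then $X=0$.*

*Proof.* The first inequality is Lemma 6.1.

For the third, note that $\operatorname{End}M$ is the fibre product of $\operatorname{End}L$ and $\operatorname{End}(M|_{\widehat S})$ over the endomorphism ring of the linear map $f$. This last ring has dimension $r^2+r(\alpha+\gamma)+\alpha^2+\gamma^2$. By (3) and (4),
$$1=\operatorname{end}M\ge\operatorname{end}L+\operatorname{end}X-\alpha^2-\gamma^2=\operatorname{ext}(L',L')+\kappa(M).$$

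For the second inequality we use the following fact.

$(*)$ *An endomorphism of $X$ that vanishes at $a$ and $c$ is zero.*

Indeed, it extends by zero to an endomorphism of $M$. This is a scalar, and it vanishes on $L\neq0$. The last assertion of the lemma follows by applying $(*)$ to the identity of $X$.

The module $X$ is given by $U=X|_S$ and maps of $kS$-modules
$$X_a\otimes k_S\xrightarrow{\ \iota\ }U\xrightarrow{\ \pi\ }X_c\otimes k_S,\qquad\pi\iota=0,$$
where $k_S$ is the constant module. The indecomposable $kS$-modules are the thin modules $k_D$, with $D$ a connected subset of the Hasse diagram. The space $\operatorname{Hom}(k_S,k_D)$ is $k$ if $D$ is a down-set, and is zero otherwise. Dually, $\operatorname{Hom}(k_D,k_S)$ is $k$ if $D$ is an up-set, and is zero otherwise.

Write $U=\bigoplus_D V_D\otimes k_D$. If $D$ is both a down-set and an up-set, then $\iota$ and $\pi$ give maps $X_a\to V_D\to X_c$ with zero composite. In that case, split $V_D$ into the image of $X_a$ and a complement. Grouping the summands gives $U=U^-\oplus U^0\oplus U^+$, where:

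* $U^-$ is a sum of modules $k_D$ with $D$ a down-set, and contains the image of $\iota$;
* $U^+$ is a sum of modules $k_D$ with $D$ an up-set;
* $\pi$ vanishes on $U^-\oplus U^0$.

Hence $X=X^-\oplus U^0\oplus X^+$, where $X^-$ consists of $X_a$ and $U^-$, and $X^+$ consists of $U^+$ and $X_c$.

By $(*)$ we have $U^0=0$. Every map $U^+\to U^-$ extends by zero to a map $X^+\to X^-$, so $(*)$ also gives $\operatorname{Hom}(U^+,U^-)=0$. If an up-set $D$ meets a down-set $D'$, then $k_D\to k_S\to k_{D'}$ is non-zero. So $U^+$ and $U^-$ have disjoint supports.

Let $J$ be the support of $U^-$, and put $v=d-r\mathbf 1$. Then $v^\pm=\underline{\dim}\,U^\pm$, $v_a=\alpha$, $v_c=\gamma$ and $\Omega(v)=\Omega(d)$.

The algebra $kS$ is hereditary, $k_S$ is rigid, and $U^+$ is a sum of submodules of $k_S$. Hence $\operatorname{Ext}^1(U^+,k_S)=0$. The space $\operatorname{End}X^+$ is the kernel of a linear map
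$$\operatorname{End}U^+\oplus\operatorname{End}X_c\to\operatorname{Hom}(U^+,X_c\otimes k_S).$$
This gives the first of the following inequalities, and the second is dual:
$$\operatorname{end}X^+\ge\langle v^+,v^+\rangle+\gamma^2-\gamma\langle v^+,\mathbf 1\rangle,\qquad\operatorname{end}X^-\ge\langle v^-,v^-\rangle+\alpha^2-\alpha\langle\mathbf 1,v^-\rangle .$$
Adding them yields $\kappa(M)\ge q_J(v)$. ∎

**Corollary 6.3.** *The bricks of $kP$ depend on at most one parameter.*

*Proof.* Fix $d$. If $d|_C=0$, there are only finitely many orbits, so assume $d|_C\ne0$. The poset $\widehat S$ embeds in the product of a two-element chain and a four-element chain, whose incidence algebra is representation-finite ([Le1]; see also [BGR]). So there are finitely many possibilities for $M|_{\widehat S}$ up to isomorphism.

For a brick $M$, consider the points of $\operatorname{rep}(kP,d)$ whose restriction to $\widehat S$ is isomorphic to $M|_{\widehat S}$. By (4), they form a set of dimension
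$$\sum_{x\in\widehat S}d_x^2-\operatorname{end}(M|_{\widehat S})+\sum_{s\to t\text{ in }C^\circ}d_sd_t=\dim\mathrm{GL}(d)-\kappa(M).$$
By Lemma 6.2, this is at most $\dim\mathrm{GL}(d)$. ∎

## 7. Exceptional posets are g-tame

Lemma 6.2 confines the limit directions of large bricks to finitely many rational planes containing $\mathbf 1$. The next three lemmas show that, for stable modules away from the hyperplane $\theta(\mathbf 1)=0$, these limit directions are rational.

**Lemma 7.1.** *Let $M$ be a brick such that $f=M_{ca}$ is not bijective. Then the functor $Y\mapsto(\ker f_Y,\operatorname{coker}f_Y)$ is faithful on $\operatorname{add}(M|_C)$.*

*Proof.* It suffices to treat endomorphisms of $M|_C$. Let $\varphi$ be one that induces zero on $\ker f$ and $\operatorname{coker}f$. Choose $g\colon M_c\to M_a$ with $fgf=f$. Then $\varphi_agf=\varphi_a$ and $fg\varphi_c=\varphi_c$. Consequently
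$$\psi=\varphi_ag+g\varphi_c(1-fg)$$
satisfies $\psi f=\varphi_a$ and $f\psi=\varphi_c$.

The maps $\varphi_x=M_{xa}\psi M_{cx}$, for $x\in S$, extend $\varphi$ to an endomorphism of $M$. This is a scalar, and it acts as zero on $\ker f\oplus\operatorname{coker}f\ne0$. So $\varphi=0$. ∎

**Lemma 7.2.** *Let $M$ be as in Lemma 7.1. Let $L_1,\dots,L_t$ be pairwise non-isomorphic indecomposable summands of $M|_C$ such that $\bigoplus L_j'$ is rigid. Then $\mathbf 1\in\mathbb R^{C'}$ is not in the linear span of the vectors $\underline{\dim}\,L_j'$.*

*Proof.* Suppose that it is. Clearing denominators and separating signs gives modules $Y_1,Y_2\in\operatorname{add}\bigoplus L_j$ with no common indecomposable summand, such that
$$y:=\underline{\dim}\,Y_2'=\underline{\dim}\,Y_1'+m\mathbf 1,\qquad m\ge1 .$$
The maps $f_{Y_1}$ and $f_{Y_2}$ then have kernels of the same dimension $\alpha_0$ and cokernels of the same dimension $\gamma_0$. The vector $\mathbf 1$ lies in the radical of $q_{C'}$. So rigidity and (3) give
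$$\hom(Y_1,Y_2)+\hom(Y_2,Y_1)=2q_{C'}(y)=\alpha_0^2+\gamma_0^2+\Omega(y). \tag{5}$$

By Lemma 7.1, $\operatorname{Hom}(Y_1,Y_2)$ embeds in
$$H=\operatorname{Hom}_k(\ker f_{Y_1},\ker f_{Y_2})\oplus\operatorname{Hom}_k(\operatorname{coker}f_{Y_1},\operatorname{coker}f_{Y_2}).$$
Likewise, $\operatorname{Hom}(Y_2,Y_1)$ embeds in $H^*$ through the trace pairing. The two subspaces are orthogonal, because every composite $Y_1\to Y_2\to Y_1$ is nilpotent. So the left side of (5) is at most $\dim H=\alpha_0^2+\gamma_0^2$. Hence $\Omega(y)=0$, that is, $y$ is constant on $C$.

In a general representation of $C'$ with dimension vector $y$, all arrows of $C^\circ$ are therefore invertible. Compose the maps around the cycle, starting with $a\to u\to c$ and inverting arrows of $C^\circ$ where needed. The trace of this composite is an invariant rational function. It is non-constant, since all coordinates of $y$ are positive. But the rigid module $Y_2'$ has a dense orbit, a contradiction. ∎

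Recall the indecomposable representations of a quiver of type $\widetilde A$. Each is either a *band module*, in which all maps are invertible, or a *string module*, obtained by winding a finite interval around the cycle. There are finitely many string modules of each dimension.

**Lemma 7.3.** *If $M$ is $\theta$-semistable and a string module $Y$ is a direct summand of $M|_C$, then*
$$\lfloor\dim Y/n\rfloor\cdot|\theta(\mathbf 1)|\le\|\theta\|.$$

*Proof.* Put $\ell=\lfloor\dim Y/n\rfloor$. The numbers $\dim Y_v$, for $v\in C$, and $\operatorname{rank}f_Y$ all differ from $\ell$ by at most one. Write $M|_C=Y\oplus Y^*$.

Extend $Y$ to a submodule of $M$ by putting $M_{xa}(Y_a)$ at $x\in S$. This space has dimension between $\operatorname{rank}f_Y$ and $\dim Y_a$.

Extend $Y^*$ to a submodule of $M$ by putting $M_{cx}^{-1}(Y^*_c)$ at $x\in S$. The quotient restricts to $Y$ on $C$, and its dimension at $x$ is between $\operatorname{rank}f_Y$ and $\dim Y_c$.

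So $M$ has both a submodule and a quotient whose dimension vectors differ from $\ell\mathbf 1$ by at most one in each coordinate. Semistability gives $-\|\theta\|\le\ell\,\theta(\mathbf 1)\le\|\theta\|$. ∎

**Proposition 7.4.** *If the coordinates of $\theta\in\mathbb R^P$ are linearly independent over $\mathbb Q$, then $\theta$ lies in the interior of a maximal cone of the g-vector fan. In particular, $kP$ is g-tame.*

*Proof.* Suppose not. By (F2), there are vectors $\theta_i\to\theta$ and $\theta_i$-stable modules $M_i$. Put $d_i=\underline{\dim}\,M_i$, let $f_i=(M_i)_{ca}$, and let $r_i$ be its rank. We pass to subsequences freely, and assume that
$$d_i/\|d_i\|\to d_\infty\ne0,\qquad r_i/\|d_i\|\to r_\infty .$$
Then $\theta(d_\infty)=0$. We show that $d_\infty$ is a multiple of a rational vector, which contradicts the hypothesis on $\theta$.

This is clear if the $d_i$ are bounded. So assume $\|d_i\|\to\infty$. As $kS$ is representation-finite, we may assume $M_i|_C\ne0$, so that Lemma 6.2 applies.

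Suppose that $f_i$ is bijective for infinitely many $i$. For these $i$, Lemma 6.2 shows that $d_i$ equals $r_i$ on $\widehat S$ and that $\Omega(d_i)\le2$. So $d_i-r_i\mathbf 1$ is bounded, and $d_\infty$ is a multiple of $\mathbf 1$.

We may therefore assume that no $f_i$ is bijective. By Lemma 7.1, no $M_i|_C$ has a band summand. Since $\theta(\mathbf 1)\ne0$, Lemma 7.3 bounds the dimensions of the string summands uniformly for large $i$. So we may assume that
$$M_i|_C\cong\bigoplus_{j=1}^tL_j^{\mu_{ij}},\qquad\mu_{ij}>0,\qquad\mu_{ij}/\|d_i\|\to\mu_j\ge0,$$
for fixed pairwise non-isomorphic string modules $L_j$. We may also assume that Lemma 6.2 gives the same down-set $J$ for all $i$.

Divide the inequality of Lemma 6.2 by $\|d_i\|^2$ and pass to the limit:
$$q_J(d_\infty-r_\infty\mathbf 1)+\sum_{j,j'}\mu_j\mu_{j'}\operatorname{ext}(L_j',L_{j'}')\le0 .$$
All terms are non-negative, so they all vanish. This has two consequences.

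* By Lemma 6.1, $d_\infty=r_\infty\mathbf 1+\lambda h$ for some $\lambda\in\mathbb R$, where $h$ is a rational vector, possibly zero, spanning the radical of $q_J$.
* The module $\bigoplus_{\mu_j>0}L_j'$ is rigid. By Lemma 7.2, the rational subspace $W\subseteq\mathbb R^{C'}$ spanned by the vectors $\underline{\dim}\,L_j'$ with $\mu_j>0$ does not contain $\mathbf 1$.

Writing the coordinate at $u$ last, we have
$$r_\infty\mathbf 1+\lambda(h|_C,0)=(d_\infty|_C,r_\infty)=\sum_j\mu_j\,\underline{\dim}\,L_j'\in W .$$
So $(r_\infty,\lambda)$ belongs to
$$\{(\xi,\zeta)\in\mathbb R^2:\ \xi\mathbf 1+\zeta(h|_C,0)\in W\}.$$
This subspace is defined over $\mathbb Q$ and does not contain $(1,0)$. It therefore has dimension at most one. Hence $(r_\infty,\lambda)$ is a multiple of a rational vector, and so is $d_\infty$. ∎

## 8. Proof of Theorem A

(1)⇒(3) follows from Theorem B, since $kP'=e(kP)e$ for $e=\sum_{x\in P'}e_x$.

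(4)⇒(3). Put $A=kP$, and suppose that a quotient of $eAe=kP'$ is a wild concealed algebra $\operatorname{End}_{kQ}(T)^{\rm op}$. The functor $Ae\otimes_{eAe}\operatorname{Hom}(T,-)$ is fully faithful on the modules in $V_Q$. By Lemma 2.1, (4) fails.

(3)⇒(2) follows from (F3) if $P$ is simply connected, and from Proposition 4.1 otherwise.

(2)⇒(1) and (2)⇒(4). If $kP$ is tame, then (1) is (F1), and (4) holds because the indecomposables of each dimension lie in finitely many one-parameter families. If $P$ is exceptional, use Proposition 7.4 and Corollary 6.3.

The final assertion of the theorem consists of Propositions 5.1 and 7.4. ∎
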